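# Range of Validity of the Perturbation Theory for Synchronization in Sparse Random Networks of Phase Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weakly heterogeneous phase oscillators lock at a frequency that differs from their mean frequency by a term of second order in the heterogeneity $\sigma$. We determine for which $\sigma$ this holds on the giant component of an Erdős–Rényi network with $n$ nodes and fixed mean degree. For nonisochronicity $\gamma>0$ there is a sharp threshold $\sigma_c=I^2/(\gamma\ln^2 n)$, where $I$ is an explicit integral over the cumulant generating function of the frequencies. Below the threshold a stable locked state exists, and the second order formula holds with a remainder $O(\sigma^3)$ that is uniform in $n$. Above it, every locked state has a frequency shift of first order, caused by a rare dangling tree. We evaluate the threshold and bound the second order coefficient for small and large mean degree.

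## I. Introduction

Coupled self-sustained oscillators can agree on a common frequency although their natural frequencies differ. For weak coupling the process is described by phase equations [1]. If the coupling function is odd and the network is undirected, the common frequency is the mean of the natural frequencies. Generic coupling functions are not odd, and the common frequency then depends on the structure of the network. In continuous media the Cole–Hopf transformation identifies it with the ground state energy of a random Schrödinger operator. This explains the pacemakers and target waves of disordered lattices [2–4].

Tönjes and Blasius [5] carried this approach over to networks. They expanded the synchronization frequency $\Omega$ in the standard deviation $\sigma$ of the natural frequencies and expressed the second order term through the Laplacian spectrum. For a single component of an Erdős–Rényi network with mean degree $k$ they arrived at

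$$\mathbb E[\Omega]=\mathbb E[\omega]+\gamma\sigma^2(k-2)^{-1}+O(\sigma^3),\tag{1}$$

where $(k-2)^{-1}$ was inferred from numerical data for 400 oscillators. How small $\sigma$ must be, and how the remainder depends on the network size, was left open.

Convergence criteria for such expansions have since been obtained for sine coupling [6], where the frequency shift vanishes. The mean second order coefficient is a normalized Kirchhoff index. This index has been studied for diverging mean degree [7], in a large degree expansion [8], and through bounds on the giant component [9]. It is also known that the giant component contains bottlenecks of logarithmic size [10,11] and that the Laplacian spectrum has a Lifshitz tail [12,13]. To our knowledge, none of these works locates the breakdown of Eq. (1) or controls the nonlinear equations up to that point.

In this paper we do both. Section II proves the expansion below a critical heterogeneity, and Section III shows that it fails above. Section IV evaluates the constants. The estimates on random graphs are proved in the Appendices.

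### The Kuramoto model

Let $G$ be the giant component of $G(n,c/n)$, with $c>1$ fixed. It has node set $V$ and $N\sim\theta n$ nodes, where $\theta=1-e^{-c\theta}>0$. Its mean degree tends to $k=c(2-\theta)$. As in [5], a locked state is a solution $(\vartheta,\Omega)\in\mathbb R^V\times\mathbb R$ of

$$\Omega=\sigma\eta_v+\sum_{w\sim v}g(\vartheta_w-\vartheta_v),\qquad g(x)=\sin x+\gamma(1-\cos x).\tag{2}$$

We fix $\gamma>0$. Negative $\gamma$ is covered by reversing the signs of all phases and frequencies. The $\eta_v$ are i.i.d. and independent of the graph, with mean zero, variance one and $|\eta_v|\le M$. The top of their support is $\eta_+$, and their average over $V$ is $\bar\eta$.

We use the nonnegative Laplacian $(LF)_v=\sum_{w\sim v}(F_v-F_w)$, which has the opposite sign to that of [5], and its pseudoinverse $L^+$. We write

$$\mathcal E(F)=\langle F,LF\rangle,\qquad m(F)=\max_{v\sim w}|F_v-F_w|.$$

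The volume $\operatorname{vol}S$ of a set of nodes is the sum of their degrees $d_v$, and $\partial S$ is the set of edges leaving $S$. A median $\operatorname{med}F$ is any level $y$ such that $\{F>y\}$ and $\{F<y\}$ each have at most half of the total volume. Constants $C$ may change from line to line, but never depend on $n$ or $\sigma$. "With high probability" (whp) refers to the graph and the frequencies as $n\to\infty$.

### Stability of the synchronized state

Suppose that $m(\vartheta)<\arctan(1/\gamma)$, so that $g'>0$ on every edge. The Jacobian of the phase dynamics is then the generator of an irreducible Markov chain. Its zero eigenvalue is simple and has a positive left eigenvector, and all other eigenvalues have negative real part. The locked state is therefore linearly stable up to a global phase shift, and the implicit function theorem continues it in $\sigma$.

It is also the only locked state in this range, up to a shift. Indeed, evaluating Eq. (2) at the maximum and the minimum of the difference of two solutions shows that their frequencies agree, and then that the difference is constant.

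Evaluating Eq. (2) at the extrema of $\vartheta$, and summing it over $v$, gives for such a state

$$|\Omega|\le M\sigma,\qquad \Omega\ge\sigma\bar\eta .\tag{3}$$

### The threshold

For $0\le\kappa<\eta_+$ define $U_\kappa(t)\ge0$ by

$$U_\kappa+e^{-U_\kappa}=c-\ln c-\ln\mathbb E\,e^{t(\eta-\kappa)},\qquad 0\le t\le t_\kappa .\tag{4}$$

The right side is concave in $t$, exceeds one at $t=0$ and tends to $-\infty$. The endpoint $t_\kappa$ is the unique positive $t$ at which it equals one. Set

$$I(\kappa)=\int_0^{t_\kappa}\sqrt{\frac{U_\kappa(t)}{t}}\,dt,\qquad \sigma_c=\frac{I(0)^2}{\gamma\ln^2n}.\tag{5}$$

The function $I$ is finite and continuous. Let $\Phi(c)$ be the expected resistance from the root to infinity of a Poisson($c$) Galton–Watson tree conditioned to survive.

**Theorem.** *Fix $a>0$ and let $\sigma_a=a/(\gamma\ln^2n)$.*

*(a) Let $a<I(0)^2$. Then whp, for all $0\le\sigma\le\sigma_a$, complete synchronization continues to a linearly stable locked state with $m(\vartheta)\le C\sigma\ln n$ and*

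$$\bigl|\Omega-\sigma\bar\eta-\gamma\sigma^2\Phi_n\bigr|\le C\sigma^3,\qquad \Phi_n=\frac1N\langle\eta,L^+\eta\rangle .\tag{6}$$

*Moreover, $\Phi_n\to\Phi(c)$ in probability.*

*(b) Let $0\le\kappa<\eta_+$ and $a>I(\kappa)^2$. Then whp, for all $\sigma\ge\sigma_a$, every locked state, stable or not, has $\Omega>\kappa\sigma$.*

*(c) Let $a>I(0)^2$. Then there are $\kappa>0$ and $m_0>0$, independent of $n$, such that whp, for all $\sigma\ge\sigma_a$, every locked state has $\Omega>\kappa\sigma$ and $m(\vartheta)\ge m_0$.*

Thus a locked state with $\Omega=o(\sigma)$ exists below $\sigma_c$ and does not exist above it. The same threshold governs the existence of a locked state whose phase differences across edges all tend to zero.

## II. Below the Threshold

We write $\varepsilon=\gamma\sigma$ and $\varepsilon_a=a/\ln^2n$. The proof uses two lemmas, which are established in Appendices A and B. The first concerns the network alone.

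**Lemma 1.** *There are constants $K,C$ such that whp the following hold for all $F:V\to\mathbb R$.*

*(i) Suppose $LF\le\beta$, with $\beta>0$. Let $S_y$ be the component of $\{F>y\}$ containing a chosen maximum of $F$. If $y\ge\operatorname{med}F+C\beta\ln n$, then $\operatorname{vol}S_y<K\ln n$, and $F$ changes by at most $K\beta\ln n$ along every edge meeting $S_y$. Moreover, $\max F\le\operatorname{med}F+C\beta\ln^2n$.*

*(ii) $m(F)\le C\ln n\,\|LF\|_\infty$.*

*(iii) There is $F_*\in[\min F,\max F]$ such that*

$$\sum_v|F_v-F_*|^7\le Cn\|LF\|_\infty^7,$$

$$\#\{v:|F_v-F_*|>s\,m(F)\}\le Cne^{-s/C}\quad(s\ge0).$$

The second lemma is a Harnack inequality that holds up to the threshold.

**Lemma 2.** *Let $a<I(0)^2$. There are $\delta,C>0$ such that whp the following holds. If $p>0$ satisfies $Lp\le(\varepsilon\eta+\delta\varepsilon_a)p$ for some $\varepsilon\in[0,\varepsilon_a]$, then $\max p\le C\operatorname{med}p$.*

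### Continuation of the locked state

Whp the maximal degree satisfies $\Delta\le2\ln n/\ln\ln n$, and $\sum_vd_v^2\le Cn$. Put $m_n=(\ln\ln n)^{1/4}/\ln n$, so that

$$\Delta m_n^3=o(\varepsilon_a),\qquad \Delta m_n^2\ln n=o(1).\tag{7}$$

Consider a locked state with $0<\sigma\le\sigma_a$ and $m:=m(\vartheta)\le m_n$. We apply the Cole–Hopf transformation $p=e^{\gamma\vartheta}$ of [2,5], but keep its error. Since $\gamma g(x)=e^{\gamma x}-1+O(x^3)$, Eq. (2) becomes

$$Lp=Wp,\qquad W=\varepsilon\eta-\gamma\Omega+r,\qquad |r_v|\le C\sum_{w\sim v}|\vartheta_w-\vartheta_v|^3 .\tag{8}$$

By Eqs. (3) and (7), and because $\bar\eta\to0$, we have $W\le\varepsilon\eta+o(\varepsilon_a)$. Lemma 2 gives $\max p\le C\operatorname{med}p$.

For a lower bound on $p$, note that $g(x)\ge x$ for small $|x|$. Hence

$$L(-\vartheta)\le\Omega-\sigma\eta\le2M\sigma .$$

Lemma 1(i) gives $\operatorname{med}\vartheta-\min\vartheta\le C\sigma\ln^2n\le C$. Together these bounds yield

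$$\max p\le C\min p .\tag{9}$$

Lemma 1(ii), applied to $p$, now gives $m\le C\ln n\,(\sigma+\Delta m^3)$. By Eq. (7) the cubic term can be absorbed on the left, and so

$$m\le C\sigma\ln n<m_n/2\tag{10}$$

for large $n$.

Start from the constant solution at $\sigma=0$. The implicit function theorem continues it as long as $m\le m_n$. The solutions with $m\le m_n$ and $\sigma\le\sigma_a$ form a compact set modulo phase shifts, and Eq. (10) keeps the branch away from $m=m_n$. The branch therefore reaches $\sigma_a$, and it is linearly stable.

### The frequency shift

Normalize $p$ so that $p_*=1$. By Eqs. (8)–(10), $C^{-1}\le p\le C$ and $\|Lp\|_\infty\le C\sigma$. Lemma 1(iii) and Hölder's inequality give

$$\sum_v|p_v-1|^j\le Cn\sigma^j\quad(1\le j\le7),$$

$$\sum_v|r_v|\le C\sum_vd_v|p_v-1|^3\le Cn\sigma^3 .\tag{11}$$

Let $\chi=L^+\eta$. It has mean zero and solves $L\chi=\eta-\bar\eta$. By Lemma 1,

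$$\|\chi\|_\infty\le C\ln^2n,\qquad\|\chi\|_2^2\le Cn .\tag{12}$$

Summing Eq. (8) over the nodes gives $\langle W,p\rangle=0$, that is,

$$\gamma(\Omega-\sigma\bar\eta)\sum_vp_v=\varepsilon\langle L\chi,p\rangle+\langle r,p\rangle=\varepsilon\langle\chi,Wp\rangle+\langle r,p\rangle .$$

Since $\chi$ has mean zero,

$$\langle\chi,Wp\rangle=\varepsilon\langle\chi,\eta\rangle+\langle\chi,(\varepsilon\eta-\gamma\Omega)(p-1)\rangle+\langle\chi,rp\rangle .$$

By Eqs. (3), (11) and (12), the second term is $O(n\sigma^2)$. The third is $O(n\sigma^3\ln^2n)$, which is also $O(n\sigma^2)$. Finally, $\langle r,p\rangle=O(n\sigma^3)$, $\sum_vp_v=N(1+O(\sigma))$ and $\langle\chi,\eta\rangle=O(n)$. This proves Eq. (6).

### The limit of the coefficient

This step is a standard use of local convergence [14]. The second bound in Eq. (12) holds for every sign vector in place of $\eta$. Averaging over the signs gives $\operatorname{tr}(L^+)^2\le Cn$. Given the graph, $\Phi_n$ thus has mean $N^{-1}\operatorname{tr}L^+$ and variance at most $CN^{-2}\operatorname{tr}(L^+)^2=O(1/n)$. Also, for $s>0$,

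$$\frac1N\left|\operatorname{tr}L^+-\operatorname{tr}(L+s)^{-1}\right|\le\frac1{Ns}+Cs .$$

Seen from a uniform node $o$, the giant component converges locally in probability to the surviving Galton–Watson tree [15]. The Laplacian of a locally finite graph is essentially self-adjoint on finitely supported functions [16]. Hence $(L+s)^{-1}_{oo}$ is a bounded continuous function of the rooted graph, and $N^{-1}\operatorname{tr}(L+s)^{-1}$ converges to its expectation on the tree.

As $s\downarrow0$, $(L+s)^{-1}_{oo}$ increases to $\sup_f[2f_o-\mathcal E(f)]$, the supremum being over finitely supported $f$. This is the resistance from $o$ to infinity. Part (a) is proved.

## III. Above the Threshold

In [5] the Schrödinger operator arises from an approximation of $g$. For the coupling function of Eq. (2) it gives an exact one-sided bound. For all real $x,A,B$,

$$\gamma\bigl[g(x)A^2+g(-x)B^2\bigr]+(A-B)^2=\Bigl[\gamma(A+B)\sin\tfrac x2+(A-B)\cos\tfrac x2\Bigr]^2+(1+\gamma^2)(A-B)^2\sin^2\tfrac x2 .$$

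This is an identity of Picone type, and it is checked by expanding both sides. The right side is nonnegative. Multiply Eq. (2) by $\gamma f_v^2$, sum over $v$, and apply the identity on each edge. The result is

$$\gamma\Omega\sum_vf_v^2\ \ge\ \varepsilon\sum_v\eta_vf_v^2-\mathcal E(f)\qquad\text{for all } f.\tag{13}$$

In other words, $\gamma\Omega$ is at least the largest eigenvalue of $\varepsilon\operatorname{diag}(\eta)-L$. This holds for every locked state on every undirected network, however large its phase differences are.

A suitable test function is constructed in Appendix C.

**Lemma 3.** *Let $0\le\kappa<\eta_+$ and $a>I(\kappa)^2$. Then whp there is a function $f$, supported on a dangling tree, such that $\varepsilon_a\sum_v(\eta_v-\kappa)f_v^2>\mathcal E(f)$.*

This inequality persists for all $\varepsilon\ge\varepsilon_a$. Inserting $f$ into Eq. (13) proves part (b).

For part (c), use the continuity of $I$ to choose $\kappa>0$ with $I(\kappa)^2<a$. Part (b) then gives $\Omega>\kappa\sigma$. Suppose that $m=m(\vartheta)$ is smaller than a sufficiently small constant, and put $P=e^{2\gamma(\vartheta-\vartheta_*)}$. The exponential tail in Lemma 1(iii) gives $\sum_v|P_v-1|\le Cmn$.

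Multiply Eq. (2) by $P_v$ and sum over $v$. An edge with phase difference $x$ contributes

$$\sqrt{P_vP_w}\,\bigl[g(x)e^{-\gamma x}+g(-x)e^{\gamma x}\bigr]=\sqrt{P_vP_w}\,\bigl[-\gamma x^2+O(x^4)\bigr]\le0 .$$

Therefore

$$\Omega\le\sigma\,\frac{\sum_v\eta_vP_v}{\sum_vP_v}\le C\sigma(|\bar\eta|+m).$$

Since $\bar\eta\to0$, this is compatible with $\Omega>\kappa\sigma$ only if $m$ exceeds a positive constant. Part (c) follows.

## IV. Examples

In this section the limit $n\to\infty$ is taken before any limit in $c$.

### The second order coefficient

Only nodes with an infinite line of descent carry current to infinity. They form a Galton–Watson tree whose offspring number $Z$ is Poisson($c\theta$) conditioned to be positive, so that $\mathbb EZ=c$ [17]. Let $\rho=\mathbb E[1/Z]$.

The unit flow that splits equally at each node has expected energy $\sum_{j\ge1}\rho^j$. Conversely, shorting each generation bounds the resistance below by $\sum_{j\ge1}1/Z_j$, where $Z_j$ is the size of generation $j$. Using Jensen's inequality for $j\ge2$, we obtain

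$$\rho+\frac1{c(c-1)}\le\Phi(c)\le\frac\rho{1-\rho}.\tag{14}$$

### Large mean degree

As $c\to\infty$, $\rho=c^{-1}+c^{-2}+O(c^{-3})$ and $k-c$ is exponentially small. Equation (14) gives

$$\Phi=(k-2)^{-1}+O(k^{-3}),$$

so the coefficient in Eq. (1) is correct to two orders.

By Eq. (4), $U_0(cs)/c\to1-\eta_+s$ for $0<s<1/\eta_+$, and $t_0/c\to1/\eta_+$. Dominated convergence yields

$$I(0)\sim\frac{\pi c}{2\sqrt{\eta_+}} .$$

Thus $\gamma\sigma_c\eta_+$ is approximately $(\pi/2\ell)^2$ with $\ell=\ln n/c$. This is the lowest eigenvalue of a long chain of $\ell$ nodes held fixed at one end.

### The sparse limit

Let $c=1+\xi$ with $\xi\downarrow0$. Then $1-\rho\sim\xi/2$ and $k-2\sim2\xi^2/3$. By Eq. (14), $\xi\Phi$ lies between $1+o(1)$ and $2+o(1)$. An upper bound of the same order for the degree-weighted mean resistance is given in [9]. Hence

$$\Phi\asymp(k-2)^{-1/2},$$

and the divergence $(k-2)^{-1}$ in Eq. (1) does not hold on the giant component.

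Expanding Eq. (4) gives $t_0\sim\xi$ and $U_0(\xi s)/\xi\to\sqrt{1-s^2}$ for $0<s<1$. Therefore

$$I(0)\sim\xi\int_0^1\frac{(1-s^2)^{1/4}}{\sqrt s}\,ds=\frac{\Gamma(1/4)^2}{4\sqrt\pi}\,\xi ,$$

$$\gamma\sigma_c\ln^2n\sim\frac{3\,\Gamma(1/4)^4}{32\pi}\,(k-2).$$

In this limit the threshold depends on the frequency distribution only through its variance.

## V. Discussion

We have determined the range in which the second order theory of [5] describes synchronization on the giant component of a sparse random network. For any fixed $\delta>0$ and all $\sigma\le(1-\delta)\sigma_c$, whp

$$\Omega=\sigma\bar\eta+\gamma\sigma^2\bigl(\Phi(c)+o(1)\bigr)+O(\sigma^3).$$

This holds for the individual realization, and not only on average. For $\sigma\ge(1+\delta)\sigma_c$ a single dangling tree rules out every locked state with $\Omega=o(\sigma)$.

In particular, the limits $\sigma\to0$ and $n\to\infty$ do not commute. At fixed $\sigma>0$, part (b) applies to every $\kappa<\eta_+$. Any locked state of a large network must then have $\Omega\ge\sigma(\eta_+-o(1))$, so it rotates asymptotically at least as fast as the fastest oscillator.

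The theorem does not decide whether locked states exist above $\sigma_c$, for example with phases that wind around cycles. It does not cover the window $\sigma/\sigma_c\to1$. It is an asymptotic statement about the giant component, and makes no claim about small networks or about connected networks obtained by removing edges, which are also considered in [5].

## Appendix A: Proof of Lemma 1

We use two known results. For suitable constants $\alpha,K>0$, both hold whp.

**(G1)** [10, Lemmas 2.3 and 2.4]. Every connected set $S$ with $K\ln n\le\operatorname{vol}S\le\frac12\operatorname{vol}V$ satisfies $|\partial S|\ge\alpha\operatorname{vol}S$.

The cited lemmas give $|\partial S|\ge\alpha'|S|$ and $\operatorname{vol}S\le C|S|$ for connected sets with $|S|\ge C\ln n$ and at most half of the volume. A smaller connected set is contained in a connected set with $\lceil C\ln n\rceil$ nodes, and so has volume $O(\ln n)$.

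**(G2)** [11, Theorem 4.2]. The graph $G$ has a subgraph $B$ with three properties:

1. Its edge Cheeger constant, computed with the degrees of $B$, is at least $\alpha$.
2. At most $Cne^{-\alpha s}$ components of $G\setminus B$ meet $s$ or more edges.
3. Each node of $B$ is adjacent to at most $1/\alpha$ of these components.

**Part (i).** Let $S$ be a component of a superlevel set of $F$. The drops of $F$ across $\partial S$ are positive, and their sum is $\sum_SLF\le\beta\operatorname{vol}S$.

Suppose $y\ge\operatorname{med}F$ and $\operatorname{vol}S_y\ge K\ln n$. By (G1), at least $\frac\alpha2\operatorname{vol}S_y$ boundary edges have a drop of at most $2\beta/\alpha$. Their outer ends lie in $S_{y-2\beta/\alpha}$, so

$$\operatorname{vol}S_{y-2\beta/\alpha}\ge(1+\alpha/2)\operatorname{vol}S_y .\tag{15}$$

This step can be repeated only $O(\ln n)$ times, which proves the volume bound.

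If an edge $vw$ meets $S_y$ and $F_v>F_w$, it lies on the boundary of the component of $\{F\ge F_v\}$ containing $v$. That component is contained in $S_y$, so the drop is at most $K\beta\ln n$. Following a path from the maximum out of $S_y$ gives the bound on $\max F$.

**Part (ii).** We adapt the bound for electrical flows on expanders [18]. For an edge $vw$, let $L\varphi=\mathbf 1_v-\mathbf 1_w$ with $\operatorname{med}\varphi=0$. Then $F_v-F_w=\langle\varphi,LF\rangle$, so it suffices to show $\|\varphi\|_1\le C\ln n$.

The maximum of $\varphi$ is at $v$ and the minimum is at $w$. Their difference is the resistance across the edge, which is at most one. For $0\le y<\varphi_v$, every component of $S_y=\{\varphi>y\}$ has positive outflow and must contain $v$. Hence $S_y$ is connected, and its boundary drops sum to one.

Put $V_j=(1+\alpha/2)^jK\ln n$. The argument for Eq. (15) shows that the levels $y\ge0$ with $V_j\le\operatorname{vol}S_y<V_{j+1}$ form an interval of length at most $2/(\alpha V_j)$. Each of the $O(\ln n)$ intervals contributes $O(1)$ to $\int_0^1\operatorname{vol}S_y\,dy$. The levels with $\operatorname{vol}S_y<K\ln n$ contribute at most $K\ln n$. This integral bounds the sum of the positive part of $\varphi$. The negative part is treated in the same way.

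**Part (iii).** Let $F_*$ be a median of $F$ on $B$, weighted by the degrees of $B$. Put $h_v=1$ for $v\in B$. For $v$ in a component $D$ of $G\setminus B$, let $h_v\ge|D|$ be the number of edges meeting $D$. By (G2),

$$\#\{v:h_v\ge s\}\le Cne^{-s/C}.$$

Choose for each $D$ an adjacent node $b_D\in B$.

If $f\ge0$ vanishes on at least half of the volume of $B$, Cheeger's inequality gives $\sum_Bf^2\le C\mathcal E(f)$. For $v\in D$ we have $f_v^2\le2f_{b_D}^2+2h_v\mathcal E_D(f)$, where $\mathcal E_D$ is the energy of the edges meeting $D$. Summing over $v$ and using the third property in (G2),

$$\sum_vf_v^2h_v^{-2}\le C\mathcal E(f).$$

As in Moser's iteration, take $f=\psi^4$ with $\psi=(F-F_*)_+$, and let $\beta=\|LF\|_\infty$. The inequality $(x^4-y^4)^2\le16(x-y)(x^7-y^7)$ for $x,y\ge0$ gives

$$\mathcal E(\psi^4)\le16\langle\psi^7,LF\rangle\le16\beta\sum\psi^7 .$$

By Hölder's inequality,

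$$\sum\psi^7\le\Bigl(\sum\psi^8h^{-2}\Bigr)^{7/8}\Bigl(\sum h^{14}\Bigr)^{1/8}\le\Bigl(C\beta\sum\psi^7\Bigr)^{7/8}(Cn)^{1/8}.$$

Hence $\sum\psi^7\le Cn\beta^7$. The same argument applies to $-F$.

For the tail bound, note that each of $\{F\le F_*\}$ and $\{F\ge F_*\}$ contains at least half of the volume of $B$. By expansion, the volume of $B$ at distance greater than $s$ from either set is at most $Cn(1-\alpha)^s$. So at most $Cne^{-s/C}$ nodes of $B$ have $|F-F_*|>s\,m(F)$. If $v\in D$ and $|F_v-F_*|>2s\,m(F)$, then either $h_v>s$, or $|D|\le s$ and $b_D$ is one of these nodes. By (G2), at most $C(1+s)ne^{-s/C}$ nodes $v$ are of this kind. This proves the tail bound.

## Appendix B: Proof of Lemma 2

Let $T(z)=\sum_{s\ge1}s^{s-1}z^s/s!$ be the generating function of rooted labelled trees. For $0\le z\le1/e$ it satisfies $Te^{-T}=z$ and $T\le1$. Equation (4) therefore reads

$$e^{-U_\kappa(t)}=T\bigl(ce^{-c}\,\mathbb E\,e^{t(\eta-\kappa)}\bigr).\tag{16}$$

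Normalize $\max p=\sqrt{t_0}$, and put $\delta=\sqrt{t_0}/J$ for a large fixed integer $J$. In this appendix the constants $C$ do not depend on $J$, although the exponents in $(\ln n)^{O(1)}$ may. We show that $\operatorname{med}p<\delta/2$ forces a structure that whp does not occur in $G(n,c/n)$.

**The structure.** We have $Lp\le C\varepsilon_a$. If $\operatorname{med}p<\delta/2$ and $n$ is large, Lemma 1(i) applies at level $\delta$. Thus $\operatorname{vol}S_\delta<K\ln n$, and the sum of $|p_v-p_w|$ over the edges meeting $S_\delta$ is at most $C\varepsilon_a\ln^2n\le C$.

By averaging, there is $\tau\in(0,\delta)$ such that at most $Q=\lceil C/\delta\rceil$ of these edges cross any of the levels $y_j=\tau+j\delta$. Let $S=S_{y_1}\subset S_\delta$. Give $v\in S$ the label $j(v)\in\{1,\dots,J-1\}$ for which $y_{j(v)}<p_v\le y_{j(v)+1}$. At most $Q$ edges leave $S$, and at most $Q$ edges inside $S$ join different labels.

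Let $f=(p-y_1)\mathbf 1_S$. On $S$ we have $f_vp_v=(j(v)\delta)^2+O(\delta)$. Consequently

$$\mathcal E(f)\le\langle f,Lp\rangle\le\varepsilon X+C\delta\varepsilon_a\ln n,\qquad X=\sum_{v\in S}\eta_v\,(j(v)\delta)^2 .\tag{17}$$

Choose a spanning tree of $S$. In it, choose a path $\pi$ from the maximum to a node that has a neighbor outside $S$. Let $\ell_j$ be the number of nodes of $\pi$ with label $j$.

Along $\pi$, extended by the outgoing edge, $p$ crosses each band $(y_j,y_{j+1}]$ with $1\le j\le J-2$ in at most $\ell_j+1$ consecutive steps. The square of an increment is at least the sum of the squares of its parts in the different bands. By the Cauchy–Schwarz inequality,

$$\mathcal E(f)\ge H:=\sum_{j=1}^{J-2}\frac{\delta^2}{\ell_j+1}\ge\frac1{C\ln n}.$$

For small $\delta$, Eq. (17) thus forces $X>0$. Since $\varepsilon\le\varepsilon_a$, it follows that

$$X\ge H/\varepsilon_a-C\delta\ln n .\tag{18}$$

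The structure is therefore a tree with $s\le K\ln n$ nodes, together with labels and a marked path. It has at most $Q$ edges with unequal labels, at most $Q$ edges join it to the rest of the graph, and it satisfies Eq. (18).

**Its probability.** Fix such a tree, labels and path on $s$ given nodes. Three independent events must occur:

- The tree edges are present, with probability $(c/n)^{s-1}$.
- At most $Q$ edges leave the node set, with probability at most $(\ln n)^{O(1)}e^{-cs}$.
- Equation (18) holds. By Markov's inequality for $e^X$, this has probability at most $n^{C\delta}e^{-H/\varepsilon_a}\prod_v\mathbb E\,e^{(j(v)\delta)^2\eta}$.

There are at most $n^s/s!$ node sets. Put $z_j=ce^{-c}\,\mathbb E\,e^{(j\delta)^2\eta}\le1/e$. The expected number of structures with given $(\ell_j)$ is then at most

$$n^{1+C\delta}(\ln n)^{O(1)}e^{-H/\varepsilon_a}\sum_{s\le K\ln n}\frac1{s!}\sum_{\text{structures on }\{1,\dots,s\}}\ \prod_vz_{j(v)} .$$

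To bound the double sum, delete the edges with unequal labels. This leaves at most $Q+1$ trees of constant label, each of which meets $\pi$ in a subpath or not at all. A tree with a marked directed path of $i\ge1$ nodes is a sequence of $i$ rooted trees. Such pieces with label $j$ have total weight $T(z_j)^i$. Pieces without a marked path have total weight at most $T(z_j)\le1$.

The number of pieces, their labels, their path lengths, the deleted edges and the ends of $\pi$ can be chosen in $(\ln n)^{O(1)}$ ways. By Eq. (16), the double sum is at most

$$(\ln n)^{O(1)}\exp\Bigl(-\sum_j\ell_jU^{(j)}\Bigr),\qquad U^{(j)}=U_0\bigl((j\delta)^2\bigr).$$

Now use

$$\ell_jU^{(j)}+\frac{\delta^2}{\varepsilon_a(\ell_j+1)}\ge2\delta\sqrt{\frac{U^{(j)}}{\varepsilon_a}}-U^{(j)},$$

and sum over the $(\ln n)^{O(1)}$ choices of $(\ell_j)$. The probability that a structure exists is at most $n^{\zeta+o(1)}$, where

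$$\zeta=1+C\delta-\frac{2\delta}{\sqrt a}\sum_{j=1}^{J-2}\sqrt{U^{(j)}} .$$

As $J\to\infty$,

$$\zeta\to1-\frac2{\sqrt a}\int_0^{\sqrt{t_0}}\sqrt{U_0(y^2)}\,dy=1-\frac{I(0)}{\sqrt a}<0 .$$

Fixing $J$ large proves the lemma.

## Appendix C: Proof of Lemma 3

Let $\mu<1$ satisfy $\mu e^{-\mu}=ce^{-c}$. We use Theorem 1 of [19]. It constructs a random graph by attaching an independent Poisson($\mu$) Galton–Watson tree to every node of a core, which whp has order $n$ nodes. Every graph property that holds whp in this model holds whp for $G$.

The same is true for events that involve the frequencies, as one sees by applying the theorem to their conditional probability given the graph. It therefore suffices to show that a single attached tree supports the required function with probability at least $n^{-1+\alpha}$, for some $\alpha>0$.

**The profile.** Let $X$ be the sum of $\eta_v-\kappa$ over a Poisson($\mu$) tree. The tree has $s$ nodes with probability $(\mu s)^{s-1}e^{-\mu s}/s!$. With $U=U_\kappa$, Eq. (16) gives

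$$\mu\,\mathbb E\,e^{tX}=e^{-U(t)} .\tag{19}$$

Thus $U$ is concave, it is smooth on $[0,t_\kappa)$, and $U(t_\kappa)=0$.

Choose $t'<t_\kappa$ with $U(t')<U(0)$, and solve

$$F''=F\,U'(F^2),\qquad F(0)=0,\qquad F'(0)=\sqrt{U(0)-U(t')} .$$

Then $F'^2=U(F^2)-U(t')$. By concavity, $U(t)-U(t')\ge(U(0)-U(t'))(1-t/t')$ on $[0,t']$. Hence $F$ increases to $\sqrt{t'}$ at a time

$$D\le\frac\pi2\sqrt{\frac{t'}{U(0)-U(t')}},$$

and $F'(D)=0$. Integration by parts gives

$$R:=\int_0^DF'^2=-\int_0^DF^2U'(F^2).$$

Furthermore,

$$\int_0^D\bigl[F'^2+U(F^2)\bigr]=2R+D\,U(t')\le I(\kappa)+D\,U(t').$$

The last term tends to zero as $t'\uparrow t_\kappa$. Fix $b$ with $I(\kappa)^2<b<a$, and then fix $t'$ so that this integral equals $(1-2\alpha)\sqrt b$ with $\alpha>0$.

**The tree.** Put $\varepsilon_b=b/\ln^2n$, $\ell=\lfloor D/\sqrt{\varepsilon_b}\rfloor$ and $F_i=F(i\sqrt{\varepsilon_b})$. Let $v_1$ be the first child of a core node, and consider a descending path $v_1,\dots,v_\ell$. Deleting the edges of this path splits the tree below $v_1$ into bushes rooted at the $v_i$. Let $f=F_i$ on bush $i$, and $f=0$ elsewhere. Then

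$$\mathcal E(f)=\sqrt{\varepsilon_b}\,(R+o(1)),\qquad Y:=\sum_v(\eta_v-\kappa)f_v^2=\sum_iF_i^2X_i ,$$

where $X_i$ is the sum of $\eta_v-\kappa$ over bush $i$.

The offspring numbers are Poisson. The expected number of paths whose bushes satisfy an event $\mathcal A$ is therefore $\mu^{\ell-1}\mathbb P(\mathcal A)$, where under $\mathbb P$ the bushes are independent Poisson($\mu$) trees.

Tilt $\mathbb P$ by $e^Y/\mathbb E\,e^Y$. By Eq. (19), the $X_i$ are then independent with means $-U'(F_i^2)$. Since $t'<t_\kappa$, their variances and the expected bush sizes are uniformly bounded. Let $\mathcal A$ be the event that

$$\bigl|Y-R/\sqrt{\varepsilon_b}\bigr|\le(\ln n)^{2/3}$$

and that the bushes have at most $\ln^2n$ nodes in total. The tilted mean of $Y$ is $R/\sqrt{\varepsilon_b}+O(1)$. By the inequalities of Chebyshev and Markov, $\mathcal A$ has tilted probability $1-o(1)$. On $\mathcal A$,

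$$\varepsilon_aY=(a/b+o(1))\,\mathcal E(f)>\mathcal E(f),$$

as required. Undoing the tilt gives

$$\mu^{\ell}\,\mathbb P(\mathcal A)\ge\exp\Bigl[-\sum_iU(F_i^2)-\frac R{\sqrt{\varepsilon_b}}-o(\ln n)\Bigr]=n^{-1+2\alpha-o(1)} .$$

If the tree below $v_1$ contains one such path, it has at most $\ln^2n$ nodes and hence at most $\ln^2n$ such paths. A core node has a child with probability $1-e^{-\mu}$. Its tree therefore supports the required function with probability at least $n^{-1+2\alpha-o(1)}$. Among order $n$ independent trees, whp at least one does. This proves Lemma 3.

## References

[1] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).

[2] H. Sakaguchi, S. Shinomoto and Y. Kuramoto, Prog. Theor. Phys. **79**, 1069 (1988).

[3] B. Blasius and R. Tönjes, Phys. Rev. Lett. **95**, 084101 (2005).

[4] J. P. Moroney and P. R. Eastham, *Synchronization in disordered oscillatory media: a nonequilibrium phase transition for driven-dissipative bosons*, arXiv:2101.05776.

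[5] R. Tönjes and B. Blasius, *Perturbation analysis of complete synchronization in networks of phase oscillators*, arXiv:0908.3365.

[6] E. Y. Huang, S. Jafarpour and F. Bullo, *Synchronization of coupled oscillators: the Taylor expansion of the inverse Kuramoto map*, arXiv:1803.08277.

[7] N. Boumal and X. Cheng, arXiv:1307.6398; J. Sylvester, arXiv:1612.00731.

[8] P. Akara-pipattana, T. Chotibut and O. Evnin, *Resistance distance distribution in large sparse random graphs*, arXiv:2107.12561.

[9] V. Koval, Y. Peres and P. Trapman, *Meeting and coalescence times for random walks in the largest component of the Erdős–Rényi random graph*, arXiv:2607.13183.

[10] N. Fountoulakis and B. A. Reed, *The evolution of the mixing rate*, arXiv:math/0701474.

[11] I. Benjamini, G. Kozma and N. Wormald, *The mixing time of the giant component of a random graph*, arXiv:math/0610459.

[12] A. J. Bray and G. J. Rodgers, Phys. Rev. B **38**, 11461 (1988); O. Khorunzhiy, W. Kirsch and P. Müller, Ann. Appl. Probab. **16**, 295 (2006).

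[13] M. Heydenreich, P. Müller and S. Terveer, *Return probability on Bienaymé–Galton–Watson trees and spectral asymptotics of sparse Erdős–Rényi random graphs*, arXiv:2603.00344.

[14] C. Bordenave and M. Lelarge, Random Struct. Algorithms **37**, 332 (2010).

[15] R. van der Hofstad, *Random Graphs and Complex Networks*, Vol. 2 (Cambridge University Press, 2024), Chapter 2.

[16] R. K. Wojciechowski, *Stochastic completeness of graphs*, Ph.D. thesis, City University of New York (2008).

[17] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016).

[18] J. Kelner and P. Maymounkov, *Electric routing and concurrent flow cutting*, Theor. Comput. Sci. **412**, 4123 (2011).

[19] J. Ding, E. Lubetzky and Y. Peres, *Anatomy of the giant component: the strictly supercritical regime*, arXiv:1202.6112.
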